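\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Dynamical phase transition]{Dynamical phase transition in Brownian motion via the inverse occupation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short probabilistic proof of the theorem of Budway, Sasada and Shkolnikov on Brownian motion with drift conditioned to spend an atypically long time in $[-1,1]$. The proof covers all three regimes and yields convergence in total variation. It also recovers their sharp large deviation asymptotics and their limit theorem for occupation measures. We change measure only until the required occupation time has been accumulated. At and below the critical point, the asymptotics then follow from a central limit theorem. Above it, one more observation suffices: the time spent outside the interval is a mixture of Brownian first passage times. No spectral theory or Fourier inversion is used.
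\end{abstract}

\maketitle

\section{Introduction}

Tsobgni Nyawo and Touchette \cite{NT16}, \cite{NT18} predicted that Brownian motion with drift has two different ways of spending a long time in an interval, and called the switch between them a \textit{dynamical phase transition}. To be specific, fix $\mu\ge0$, let $\PP_x$ be the law of $X_t=x+\mu t+B_t$, $t\ge0$, with $B$ a standard Brownian motion, and put
\[
I=[-1,1],\qquad L_t=\int_0^t\one_I(X_s)\,\dd s .
\]
Condition on $\{L_T\ge\beta T\}$. If $\beta$ exceeds a threshold $\beta_c$, the path stays near $I$ until time $T$. If $\beta<\beta_c$, it stays there for a fraction of the time and then escapes. This picture was recently proved by Budway, Sasada and Shkolnikov \cite{BSS}.

\medskip

Our purpose is to give a simpler proof of their theorem. We first describe the limiting processes. For $\lambda>0$, define $\gamma\in(0,\frac\pi2)$, $\kappa>0$ and $\Lambda(\lambda)$ by
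\begin{equation}\label{param}
\lambda=\frac{\gamma^2}{2\cos^2\gamma},\qquad \kappa=\gamma\tan\gamma,\qquad
\Lambda(\lambda)=\frac{\kappa^2}2=\lambda-\frac{\gamma^2}2,
\end{equation}
and set
\begin{equation}\label{phi}
\phi_\lambda(x)=\sqrt{\frac{\kappa}{1+\kappa}}\times
\begin{cases}
\cos(\gamma x), & |x|\le1,\\
e^{-\kappa(|x|-1)}\cos\gamma, & |x|\ge1.
\end{cases}
\end{equation}
These are the functions $\Lambda$ and $\phi_\lambda$ of \cite{BSS}, written in terms of $\gamma$. By Lemma \ref{calculus}, $\Lambda$ and $\Lambda'$ are increasing bijections from $(0,\infty)$ onto $(0,\infty)$ and $(0,1)$, respectively, and $\pi_\lambda(\dd x):=\phi_\lambda(x)^2\,\dd x$ is a probability measure. For $\mu>0$, the critical values are given by $\Lambda(\lambda_c)=\mu^2/2$ and $\beta_c=\Lambda'(\lambda_c)$. For $\mu=0$, both are $0$. Let $\QQ^x_\lambda$ and $\QQ_\lambda^{\pi_\lambda}$ be the laws of the Langevin diffusion
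\begin{equation}\label{sde}
\dd X_t=(\log\phi_\lambda)'(X_t)\,\dd t+\dd B_t
\end{equation}
started from $x$ and from $\pi_\lambda$. In all three theorems below, $\beta\in(0,1)$, and we associate with it the parameters $\lambda$ and $\alpha_*$ and the conditioned law $\PP^T$ given by
\begin{equation}\label{choice}
\Lambda'(\lambda)=\max(\beta,\beta_c),\qquad
\alpha_*=\frac{\beta}{\max(\beta,\beta_c)},\qquad
\PP^T=\PP_x(\,\cdot\mid L_T\ge\beta T).
\end{equation}
Thus $\alpha_*=1$ when $\beta\ge\beta_c$, while $\lambda=\lambda_c$ and $\alpha_*=\beta/\beta_c$ when $\beta\le\beta_c$.

\begin{thm}\label{Main}
Let $x\in\R$ and $S>0$. The following limits hold in total variation on $C([0,S])$ as $T\to\infty$.
\begin{enumerate}[(a)]
\item The law of $(X_{\alpha T+t})_{0\le t\le S}$ under $\PP^T$ tends to $\QQ_\lambda^x$ if $\alpha=0$, and to $\QQ_\lambda^{\pi_\lambda}$ if $0<\alpha<\alpha_*$.
\item If $\alpha_*<\alpha<1$, the law of $(X_{\alpha T+t}-X_{\alpha T})_{0\le t\le S}$ under $\PP^T$ tends to that of $(\mu t+B_t)_{0\le t\le S}$.
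\end{enumerate}
Moreover, the joint law of a process from (a) and a process from (b) tends to the product of the two limits.
\end{thm}

This contains \cite[Theorem 1.1 and Remark 1.1(a)]{BSS}, which assert convergence in distribution. The same argument gives their companion result \cite[Theorem 1.2]{BSS} on the occupation measures $\rho_t=\frac1t\int_0^t\delta_{X_s}\,\dd s$.

\begin{thm}\label{Macro}
Let $x\in\R$. Under $\PP^T$, as $T\to\infty$, we have $\rho_{\alpha T}\to\pi_\lambda$ weakly in probability if $0<\alpha\le\alpha_*$, and $\rho_{\alpha T}\to\frac{\alpha_*}{\alpha}\pi_\lambda$ vaguely in probability if $\alpha_*<\alpha\le1$.
\end{thm}

As in \cite{BSS}, both results come from asymptotics of the type first obtained by Bahadur and Ranga Rao \cite{BR}. These are \cite[Theorem 1.3]{BSS}, and they are where the difficulty lies. To state them, let $\Phi$ be the standard normal distribution function and write
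\begin{equation}\label{notation}
\begin{gathered}
h(x)=e^{-\mu x}\phi_\lambda(x),\qquad \theta=\Lambda(\lambda)-\frac{\mu^2}2,\\
b=\Lambda'(\lambda),\qquad v=\Lambda''(\lambda),\qquad c=\int_I\phi_\lambda(r)\,e^{\mu r}\,\dd r .
\end{gathered}
\end{equation}
For $\ell,T>0$, define the prefactor $w(x,\ell,T)$ by
\begin{equation}\label{wdef}
\PP_x(L_T\ge\ell)=h(x)\,e^{\theta T-\lambda\ell}\,w(x,\ell,T).
\end{equation}

\begin{thm}\label{Sharp}
Let $K\subset\R$ be compact and $R<\infty$. As $T\to\infty$, the ratio of the two sides in each formula below tends to $1$, uniformly over $x\in K$ and $|y|\le R\sqrt T$.
\begin{enumerate}[(a)]
\item If $\beta>\beta_c$, then $\displaystyle w(x,\beta T+y,T)\sim\frac c\theta\,\frac{e^{-y^2/(2vT)}}{\sqrt{2\pi vT}}$.
\item If $\beta=\beta_c$, then $\displaystyle w(x,\beta T+y,T)\sim\frac c{\beta_c}\,\Phi\Big(\!-\frac y{\sqrt{vT}}\Big)$.
\item If $\beta<\beta_c$, then $\displaystyle w(x,\beta T+y,T)\sim\frac c{\beta_c}$.
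\end{enumerate}
\end{thm}

The proof in \cite{BSS} inverts the Fourier transform of a tilted law of $L_T$. It controls Schr\"odinger semigroups with complex potentials through Kato's perturbation theory and uniform resolvent bounds, and it needs a separate analysis of oscillatory integrals when $\beta\le\beta_c$. Spectral perturbation is also the method of Kontoyiannis and Meyn \cite{KM} for ergodic Markov processes, and of Schmidt \cite{Sch}, who obtains total variation limits on initial time windows for confining potentials. Chi \cite{Chi} proves analogues of part (a) for renewal reward processes from uniform renewal theorems and bounds on complex moment generating functions.

\medskip

We work instead with the inverse occupation time
\[
\tau_\ell=\inf\{t\ge0:\,L_t\ge\ell\},\qquad\text{for which}\qquad\{L_T\ge\ell\}=\{\tau_\ell\le T\}.
\]
Passing from $\PP_x$ to $\QQ_\lambda^x$ at time $T$ produces the weight $1/h(X_T)$, and $1/h$ is not even $\pi_\lambda$-integrable when $\lambda=\lambda_c$. At time $\tau_\ell$, however, the path is in $I$, so the weight is bounded. With $\E_\lambda^x$ denoting expectation under $\QQ_\lambda^x$, we get
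\begin{equation}\label{key}
w(x,\ell,T)=\E_\lambda^x\Big[h(X_{\tau_\ell})^{-1}\,e^{-\theta(T-\tau_\ell)}\,\one_{\{\tau_\ell\le T\}}\Big].
\end{equation}
If $\beta\le\beta_c$, then $\theta=0$, and \eqref{key} calls only for a central limit theorem for $\tau_\ell$. We read that theorem off the same change of measure, applied to two nearby real values of $\lambda$. If $\beta>\beta_c$, then $\theta>0$, and a local limit theorem is needed. Outside $I$, the diffusion \eqref{sde} has constant drift towards $I$, so $\tau_\ell-\ell$ is a mixture of Brownian first passage times. Their explicit densities obey a common Lipschitz bound. This turns the central limit theorem into a local one, with no information required about the mixing law.

\medskip

The individual devices have a long history. Changing measure at a stopping time is Wald's likelihood ratio identity (see \cite{Sie}). Inverse processes are used for large deviations in \cite{GW}, and as clocks for penalizing diffusions in \cite{PYY}. Our decomposition of the time outside $I$ is a form of L\'evy's downcrossing construction (see \cite{IM}). That equicontinuity upgrades weak convergence to convergence of densities is the principle of \cite{Boos}, \cite{Swe}, and the idea of extracting the smoothness from an explicit independent component appears in \cite{DM}. From \cite{BSS} we take the statements, the density \eqref{M}, and the plan for deducing Theorems \ref{Main} and \ref{Macro} from Theorem \ref{Sharp}, but we assume none of its results. Our argument is one-dimensional, and we do not treat the extensions to other processes and functionals discussed in the appendix of \cite{BSS}.

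\medskip

Section \ref{sec:prelim} establishes \eqref{key} and the central limit theorem. Theorem \ref{Sharp}(a) is proved in Section \ref{sec:super}, and Theorem \ref{Sharp}(b), (c) in Section \ref{sec:sub}. Section \ref{sec:main} contains the proofs of Theorems \ref{Main} and \ref{Macro}.

\section{Preliminaries}\label{sec:prelim}

Subsection \ref{sub:basic} lists the classical results we quote, Subsection \ref{sub:change} carries out the change of measure, and Subsection \ref{sub:clt} studies the pair $(X_{\tau_\ell},\tau_\ell)$. In this section, $\lambda>0$ is arbitrary and we keep the notation \eqref{notation}. Throughout, $X$ is the canonical process, $(\F_t)$ is its filtration, and $\|P-P'\|_\TV=\sup_E|P(E)-P'(E)|$.

\subsection{Basic results}\label{sub:basic}

Besides standard stochastic calculus and the strong Markov property, we use three facts.

\smallskip

\noindent\textit{Ergodicity} \cite[Sections V.53, V.54]{RW}. Let a regular recurrent diffusion on $\R$ have a finite speed measure, normalized to a probability measure $\pi$. From every starting point, the law of $X_t$ tends to $\pi$ in total variation, and $\frac1t\int_0^tf(X_s)\,\dd s\to\int f\,\dd\pi$ almost surely for each bounded Borel $f$.

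\smallskip

\noindent\textit{First passage times} \cite[Section 3.5.C]{KS}. Let $H_k$ be the law of the first time at which $B_t+\kappa t$ reaches $k\ge0$. Then $H_k*H_{k'}=H_{k+k'}$, and on $(0,\infty)$ the measure $H_k$ has the density
\begin{equation}\label{q}
q_k(s)=\frac{k}{s^{3/2}}\,\Phi'\Big(\frac{k-\kappa s}{\sqrt s}\Big).
\end{equation}

\smallskip

\noindent\textit{Continuity theorem} \cite{Cur}. If the moment generating functions of a sequence of probability measures on $\R$ tend to $e^{u^2/2}$ at every $u\in\R$, then their distribution functions tend to $\Phi$. The convergence is uniform because $\Phi$ is continuous.

\subsection{The change of measure}\label{sub:change}

\begin{lemma}\label{calculus}
The function $\Lambda$ is a smooth increasing bijection of $(0,\infty)$ with $\Lambda''>0$, and $\Lambda'$ has range $(0,1)$. Moreover, $\pi_\lambda(\R)=1$ and $\pi_\lambda(I)=\Lambda'(\lambda)$.
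\end{lemma}

\begin{proof}
As $\gamma$ runs through $(0,\frac\pi2)$, both $\lambda$ and $\kappa$ increase from $0$ to $\infty$, and $\dd\lambda/\dd\gamma=\gamma(1+\kappa)/\cos^2\gamma$. Hence
\[
\Lambda'(\lambda)=1-\frac{\cos^2\gamma}{1+\kappa},
\]
which has a positive derivative in $\gamma$ and increases from $0$ to $1$. Integrating the square of \eqref{phi} gives $\pi_\lambda(I)=(\kappa+\sin^2\gamma)/(1+\kappa)$ and $\pi_\lambda(\R\setminus I)=\cos^2\gamma/(1+\kappa)$.
\end{proof}

The drift in \eqref{sde} equals $-\gamma\tan(\gamma x)$ on $I$ and $-\kappa\operatorname{sgn}x$ off $I$. It is Lipschitz and bounded by $\kappa$, so the equation is well posed. The scale density is $\phi_\lambda^{-2}$ and the speed measure is a multiple of $\pi_\lambda$. The diffusion is therefore recurrent and ergodic. In particular, $\tau_\ell<\infty$ holds $\QQ_\lambda^x$-almost surely, and
\begin{equation}\label{mix}
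d_t(x):=\|\QQ_\lambda^x(X_t\in\cdot\,)-\pi_\lambda\|_\TV\longrightarrow0\quad\text{as }t\to\infty,\qquad x\in\R.
\end{equation}

\begin{prop}\label{Girsanov}
For any stopping time $\tau$, the density of $\QQ_\lambda^x$ with respect to $\PP_x$ on $\F_\tau\cap\{\tau<\infty\}$ is $M_\tau$, where
\begin{equation}\label{M}
M_t=\frac{h(X_t)}{h(x)}\,e^{\lambda L_t-\theta t}.
\end{equation}
Consequently, \eqref{key} holds.
\end{prop}

\begin{proof}
The function $h$ is $C^1$ and piecewise $C^2$, and $\frac12h''+\mu h'=(\theta-\lambda\one_I)h$ away from $\pm1$. By It\^o's formula, $\dd M_t=M_t\,(h'/h)(X_t)\,\dd B_t$ under $\PP_x$. Since $h'/h=(\log\phi_\lambda)'-\mu$ is bounded, Girsanov's theorem gives the claim at deterministic times. Optional stopping gives it on $\F_\tau\cap\{\tau\le t\}$ for every $t$, hence on $\F_\tau\cap\{\tau<\infty\}$. Finally, $\PP_x(\tau_\ell\le T)=\E_\lambda^x[M_{\tau_\ell}^{-1}\one_{\{\tau_\ell\le T\}}]$ and $L_{\tau_\ell}=\ell$, which is \eqref{key}.
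\end{proof}

\subsection{The inverse occupation time}\label{sub:clt}

Note that $X_{\tau_\ell}\in I$ for $\ell>0$. For a bounded Borel function $f$ on $I$, let $\bar f_\lambda=\pi_\lambda(I)^{-1}\int_If\,\dd\pi_\lambda$ and $\osc f=\sup f-\inf f$. We start with a Doeblin coupling.

\begin{lemma}\label{position}
For all $\lambda,\ell>0$ and $x\in\R$,
\[
\big|\E_\lambda^x[f(X_{\tau_\ell})]-\bar f_\lambda\big|\le\Phi(2+\kappa)^{\lfloor\ell\rfloor}\osc f .
\]
\end{lemma}

\begin{proof}
By waiting until $X$ enters $I$, we may assume $x\in I$. Let $\Pi$ be the nearest point projection onto $I$. On a time interval where $L$ is constant, $X$ avoids $(-1,1)$, so $\Pi(X)$ is constant too. Therefore $\xi_\ell:=X_{\tau_\ell}$, $\ell\ge0$, has continuous paths, and $\xi_{L_t}=\Pi(X_t)$. Being the time change of $X$ by a continuous additive functional, $\xi$ is strong Markov. Denote its semigroup by $(P_\ell)$.

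Two independent copies of $\xi$ meet no later than the lower one reaches $1$. Since $L_1\le1$, a copy reaches $1$ by time $1$ whenever $X_1\ge1$. As $X_1\ge-1-\kappa+B_1$, this fails with probability at most $\Phi(2+\kappa)$. Letting the copies move together once they meet, we obtain $\osc P_1f\le\Phi(2+\kappa)\osc f$.

The intervals $[\inf P_\ell f,\sup P_\ell f]$ are nested, and by iteration their lengths are at most $\Phi(2+\kappa)^{\lfloor\ell\rfloor}\osc f$. Their common point is the limit as $\ell\to\infty$ of
\[
\frac1\ell\int_0^\ell P_sf(x)\,\dd s
=\E_\lambda^x\bigg[\frac{\int_0^{\tau_\ell}(f\one_I)(X_t)\,\dd t}{\int_0^{\tau_\ell}\one_I(X_t)\,\dd t}\bigg].
\]
This limit is $\bar f_\lambda$, by ergodicity and bounded convergence.
\end{proof}

From now on, $f:I\to(0,\infty)$ is continuous. We will need only $f=1$ and $f=1/h$. Define
\[
\nu_\ell^x(\,\cdot\,)=\E_\lambda^x\big[f(X_{\tau_\ell})\,\one_{\{\tau_\ell\in\,\cdot\,\}}\big],\qquad
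\sigma_\ell=\sqrt{v\ell/b^3}.
\]

\begin{prop}\label{CLT}
As $\ell\to\infty$, uniformly over $t\ge0$ and over $x$ in a compact set $K$,
\[
\nu_\ell^x([0,t])=\bar f_\lambda\,\Phi\Big(\frac{t-\ell/b}{\sigma_\ell}\Big)+o(1).
\]
\end{prop}

\begin{proof}
Fix $u\in\R$. For large $\ell$, define $\eta=\eta(\ell)>0$ by $\Lambda(\eta)=\Lambda(\lambda)-u/\sigma_\ell$, so that $\eta\to\lambda$. The first two derivatives of $\Lambda^{-1}$ at $\Lambda(\lambda)$ are $1/b$ and $-v/b^3$. Taylor's formula thus gives
\[
(\eta-\lambda)\ell=-\frac{u\ell}{b\sigma_\ell}-\frac{u^2}2+o(1).
\]
By Proposition \ref{Girsanov}, on $\F_{\tau_\ell}$,
\[
\frac{\dd\QQ_\eta^x}{\dd\QQ_\lambda^x}
=\frac{\phi_\eta(X_{\tau_\ell})\,\phi_\lambda(x)}{\phi_\lambda(X_{\tau_\ell})\,\phi_\eta(x)}\,e^{(\eta-\lambda)\ell+u\tau_\ell/\sigma_\ell}
=\exp\Big(u\,\frac{\tau_\ell-\ell/b}{\sigma_\ell}-\frac{u^2}2+o(1)\Big).
\]
The error is uniform in the path and in $x\in K$, because $\phi_\eta/\phi_\lambda\to1$ uniformly on $I\cup K$. Multiply by $f(X_{\tau_\ell})$, integrate, and apply Lemma \ref{position} with parameter $\eta$. Since $\kappa$ and $\bar f_\lambda$ are continuous in $\lambda$, we find that, uniformly over $x\in K$,
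\[
\int e^{u(t-\ell/b)/\sigma_\ell}\,\nu_\ell^x(\dd t)
=e^{u^2/2+o(1)}\,\E_\eta^x[f(X_{\tau_\ell})]\longrightarrow e^{u^2/2}\,\bar f_\lambda .
\]
In particular, the total mass of $\nu^x_\ell$ tends to $\bar f_\lambda>0$. Normalize, and apply the continuity theorem along arbitrary sequences $\ell_n\to\infty$, $x_n\in K$.
\end{proof}

We will mostly take $t=T$ and $\ell=bT+y$ with $|y|\le R\sqrt T$. In that case, uniformly in $y$,
\begin{equation}\label{scale}
\sigma_\ell\sim\frac{\sqrt{vT}}b,\qquad \frac{T-\ell/b}{\sigma_\ell}=-\frac y{\sqrt{vT}}+o(1).
\end{equation}
For $f=1$ we have $\nu_\ell^x([0,T])=\QQ_\lambda^x(L_T\ge\ell)$, and so
\begin{equation}\label{CLTL}
\frac{L_T-bT}{\sqrt{vT}}\longrightarrow\mathcal N(0,1)\quad\text{in distribution under }\QQ_\lambda^x .
\end{equation}
For $f=1/h$, the identity \eqref{key} and Lemma \ref{calculus} give
\begin{equation}\label{key2}
w(x,\ell,T)=\int_{[0,T]}e^{-\theta(T-t)}\,\nu_\ell^x(\dd t),\qquad \bar f_\lambda=\frac cb .
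\end{equation}

\section{Proof of Theorem \ref{Sharp}(a)}\label{sec:super}

The next lemma supplies the regularity that makes Proposition \ref{CLT} local.

\begin{lemma}\label{smooth}
There is a constant $C=C(\lambda,f)$ such that, for all $x\in\R$ and $\ell>0$, the measure $\nu_\ell^x$ has a density $p$ on $(\ell+1,\infty)$ satisfying
\begin{equation}\label{Lip}
p(t)\le C,\qquad|p(t')-p(t)|\le C\,\frac{t'-t}{t-\ell},\qquad t'\ge t>\ell+1.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.} We first bound the densities \eqref{q}. With $z=(k-\kappa s)/\sqrt s$,
\[
q_k(s)=\Big(\frac\kappa{\sqrt s}+\frac zs\Big)\Phi'(z),\qquad
\frac{\partial z}{\partial s}=-\frac\kappa{\sqrt s}-\frac z{2s}.
\]
The product of $\Phi'(z)$ with any polynomial in $z$ is bounded. Hence, for a constant $C$ depending only on $\kappa$,
\begin{equation}\label{qbound}
q_k(s)\le C,\qquad|q_k'(s)|\le C/s,\qquad s\ge1,\ k\ge0.
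\end{equation}

\smallskip

\noindent\textit{Step 2.} Fix $\varepsilon>0$ and work under $\QQ_\lambda^x$. Let $s_0=\inf\{t\ge0:\,X_t\in I\}$ and, for $j\ge1$,
\[
r_j=\inf\{t>s_{j-1}:\,|X_t|=1+\varepsilon\},\qquad s_j=\inf\{t>r_j:\,|X_t|=1\}.
\]
These times are finite by recurrence, and tend to infinity by path continuity. Let $\omega_j=(X_{s_{j-1}+t})_{0\le t\le r_j-s_{j-1}}$, and let $\Delta_0=s_0$ and $\Delta_j=s_j-r_j$ be the durations of the returns to $I$. Then $\Delta_0$ has law $H_{k_0}$, where $k_0=(|x|-1)^+$.

Reveal $\Delta_0,\omega_1,\Delta_1,\omega_2,\ldots$ in this order and use the strong Markov property. Given the preceding terms, $\Delta_j$ has law $H_\varepsilon$ for $j\ge1$, because on both sides of $I$ the drift has size $\kappa$ and points towards $I$. Given the preceding terms, the law of $\omega_{j+1}$ depends only on its starting point, which is determined by the endpoint of $\omega_j$ (by $x$ if $j=0$). It follows that the $\Delta_j$ are independent of each other and of the sequence $(\omega_j)$.

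Now, $L$ grows only along the pieces $\omega_j$. So the index $N\ge0$ with $s_N<\tau_\ell\le r_{N+1}$ and the position $X_{\tau_\ell}$ are functions of $(\omega_j)$. Given $(\omega_j)$, the sum $\Sigma_\varepsilon=\Delta_0+\dots+\Delta_N$ has law $H_{k_0+\varepsilon N}$. Therefore the measure $\E_\lambda^x[f(X_{\tau_\ell})\one_{\{\ell+\Sigma_\varepsilon\in\,\cdot\,\}}]$ has on $(\ell,\infty)$ the density
\[
p_\varepsilon(t)=\E_\lambda^x\big[f(X_{\tau_\ell})\,q_{k_0+\varepsilon N}(t-\ell)\big].
\]
By \eqref{qbound}, $p_\varepsilon$ satisfies \eqref{Lip} with a constant independent of $\varepsilon$, $x$ and $\ell$.

\smallskip

\noindent\textit{Step 3.} The time spent outside $I$ before $\tau_\ell$ is $\tau_\ell-\ell$. Thus, almost surely,
\[
0\le\tau_\ell-\ell-\Sigma_\varepsilon\le\int_0^{\tau_\ell}\one_{\{1<|X_t|\le1+\varepsilon\}}\,\dd t\longrightarrow0\quad\text{as }\varepsilon\downarrow0,
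\]
and the measures of Step 2 converge weakly to $\nu_\ell^x$. By the Arzel\`a--Ascoli theorem, $p_\varepsilon$ converges locally uniformly on $(\ell+1,\infty)$ along a subsequence. The limit is a density of $\nu_\ell^x$ there, and it satisfies \eqref{Lip}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Sharp}(a).}
Here $b=\beta$ and $\theta>0$. Take $f=1/h$ and $\ell=\beta T+y$. All estimates below are uniform over $x\in K$ and $|y|\le R\sqrt T$. Since $T-\ell\sim(1-\beta)T$, the density $p$ of Lemma \ref{smooth} is bounded and has Lipschitz constant $O(1/T)$ on $[T-\sqrt T,\infty)$. By \eqref{key2},
\begin{equation}\label{wp}
w(x,\ell,T)=\int_0^{\sqrt T}e^{-\theta s}\,p(T-s)\,\dd s+O\big(e^{-\theta\sqrt T}\big)=\frac{p(T)}\theta+O\Big(\frac1T\Big).
\end{equation}
To find $p(T)$, fix $\delta>0$ and put $z=(T-\ell/b)/\sigma_\ell$. Evaluating $\nu_\ell^x((T,T+\delta\sigma_\ell])$ once by the Lipschitz bound and once by Proposition \ref{CLT}, we get
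\[
\delta\sigma_\ell\,p(T)+O(\delta^2)=\frac cb\big(\Phi(z+\delta)-\Phi(z)\big)+o(1).
\]
Divide by $\delta$, let $T\to\infty$, and then let $\delta\downarrow0$. This shows that $\sigma_\ell\,p(T)=\frac cb\,\Phi'(z)+o(1)$. By \eqref{scale}, $z$ stays bounded and $p(T)\sim c\,(2\pi vT)^{-1/2}e^{-y^2/(2vT)}$. Inserting this into \eqref{wp} completes the proof. \qed

\section{Proof of Theorem \ref{Sharp}(b), (c)}\label{sec:sub}

Now $b=\beta_c$ and $\theta=0$. With $f=1/h$ and $\ell=\beta T+y$, the identity \eqref{key2} and Proposition \ref{CLT} give
\[
w(x,\ell,T)=\nu_\ell^x([0,T])=\frac c{\beta_c}\,\Phi\Big(\frac{T-\ell/\beta_c}{\sigma_\ell}\Big)+o(1),
\]
uniformly over $x\in K$ and $|y|\le R\sqrt T$. If $\beta=\beta_c$, the argument of $\Phi$ is the bounded quantity $-y/\sqrt{vT}+o(1)$, by \eqref{scale}. If $\beta<\beta_c$, it tends uniformly to $+\infty$. \qed

\section{Proofs of Theorems \ref{Main} and \ref{Macro}}\label{sec:main}

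Fix $x\in\R$ and $\beta\in(0,1)$, recall \eqref{choice}, and set $Z_t=(L_t-bt)/\sqrt{vT}$. Two lemmas describe $\PP^T$ before and after time $\alpha_*T$. The first condenses the ratio computations of \cite[Section 5]{BSS} into one application of Scheff\'e's argument. The second is an observation from the same section.

\begin{lemma}\label{before}
Let $0\le\alpha<\alpha_*$, $S\ge0$ and $r=\alpha T+S$. Let $D_T$ be the density of $\PP^T$ with respect to $\QQ_\lambda^x$ on $\F_r$. Then $\E_\lambda^x|D_T-g(Z_r)|\to0$ as $T\to\infty$, where $g$ is the bounded Lipschitz function
\[
g(z)=\begin{cases}
(1-\alpha)^{-1/2}\,e^{-z^2/(2(1-\alpha))}, & \beta>\beta_c,\\
2\,\Phi\big(z/\sqrt{1-\alpha}\,\big), & \beta=\beta_c,\\
1, & \beta<\beta_c.
\end{cases}
\]
\end{lemma}

\begin{proof}
By the Markov property, \eqref{wdef} and \eqref{M}, on the event $\{L_r<\beta T\}$,
\begin{equation}\label{ratio}
D_T=\frac{\PP_x(L_T\ge\beta T\mid\F_r)}{M_r\,\PP_x(L_T\ge\beta T)}
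=\frac{w(X_r,\beta T-L_r,T-r)}{w(x,\beta T,T)}.
\end{equation}
Write $\beta T-L_r=\beta'(T-r)+y$, where
\[
\beta'=\frac{\beta-\alpha b}{1-\alpha},\qquad y=-\sqrt{vT}\,Z_r-(b-\beta')S .
\]
If $\beta\ge\beta_c$, then $\beta'=\beta$. If $\beta<\beta_c$, then $0<\beta'<\beta_c$. So $\beta'$ and $\beta$ fall under the same case of Theorem \ref{Sharp}, with the same $\lambda$.

Under $\QQ_\lambda^x$, the variables $X_r$ are tight by \eqref{mix}, and $Z_r\to\mathcal N(0,\alpha)$ in distribution by \eqref{CLTL}. (Both statements are trivial if $\alpha=0$.) Thus $y/\sqrt T$ is tight, and $\QQ_\lambda^x(L_r<\beta T)\to1$. Applying Theorem \ref{Sharp} to the numerator and denominator in \eqref{ratio}, we find that $D_T-g(Z_r)\to0$ in probability.

In each case, $g$ has mean $1$ under $\mathcal N(0,\alpha)$. This is a Gaussian integral in the first case, and follows from $g(z)+g(-z)=2$ in the other two. Since $D_T\ge0$ and $\E_\lambda^x[D_T]=1$, bounded convergence gives
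\[
\E_\lambda^x|D_T-g(Z_r)|=2\,\E_\lambda^x\big[(g(Z_r)-D_T)^+\big]+1-\E_\lambda^x[g(Z_r)]\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{after}
If $\alpha_*<\alpha<1$, then $\|\PP^T-\PP_x(\,\cdot\mid L_{\alpha T}\ge\beta T)\|_\TV\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The event $\{L_{\alpha T}\ge\beta T\}$ is contained in $\{L_T\ge\beta T\}$. Since $\beta<\beta/\alpha<\beta_c$, Theorem \ref{Sharp}(c) shows that both have probability asymptotic to $h(x)\,e^{-\lambda_c\beta T}c/\beta_c$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Main}.}
If $\alpha=0$, then $|Z_S|\le S/\sqrt{vT}$ and $g(0)=1$. Lemma \ref{before} gives $\E_\lambda^x|D_T-1|\to0$, as required.

Next, let $0<\alpha<\alpha_*$, and put $m=T^{1/4}$ and $s=\alpha T-m$. Since $|Z_r-Z_s|\le(S+m)/\sqrt{vT}\to0$, Lemma \ref{before} yields $\E_\lambda^x|D_T-g(Z_s)|\to0$. For a Borel set $E\subset C([0,S])$, let
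\[
U=\one_E\big((X_{\alpha T+t})_{0\le t\le S}\big)-\QQ_\lambda^{\pi_\lambda}(E).
\]
Then $|U|\le1$, and $|\E_\lambda^x[U\mid\F_s]|\le d_m(X_s)$ by the Markov property. The mean of $U$ under $\PP^T$ therefore satisfies
\begin{align*}
\big|\E_\lambda^x[D_TU]\big|
&\le\E_\lambda^x|D_T-g(Z_s)|+\|g\|_\infty\,\E_\lambda^x[d_m(X_s)]\\
&\le\E_\lambda^x|D_T-g(Z_s)|+\|g\|_\infty\Big(d_s(x)+\int d_m\,\dd\pi_\lambda\Big).
\end{align*}
The last expression does not depend on $E$, and it tends to $0$ by \eqref{mix} and bounded convergence. This proves (a).

Finally, let $\alpha_*<\alpha<1$. Under $\PP_x(\,\cdot\mid L_{\alpha T}\ge\beta T)$, the process $(X_{\alpha T+t}-X_{\alpha T})_{t\ge0}$ is exactly a Brownian motion with drift $\mu$, independent of $\F_{\alpha T}$. Every process from (a) is $\F_{\alpha T}$-measurable for large $T$. So Lemma \ref{after} proves (b) and the joint convergence. \qed

\medskip

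\noindent\textit{Proof of Theorem \ref{Macro}.}
Ergodicity, applied to half-lines with rational endpoints, shows that $\rho_t\to\pi_\lambda$ weakly, $\QQ_\lambda^x$-almost surely. For $0<\alpha<\alpha_*$, Lemma \ref{before} gives $\PP^T(E)\le\|g\|_\infty\QQ_\lambda^x(E)+o(1)$ uniformly over $E\in\F_{\alpha T}$, and the claim follows. It extends to $\alpha_*$ because $\|\rho_{\alpha_*T}-\rho_{\alpha T}\|_\TV\le1-\alpha/\alpha_*$.

For $\alpha_*<\alpha\le1$, take $\psi\in C_c(\R)$ with $|\psi|\le1$, and $\alpha'\in(\alpha_*,\alpha)$. Then
\[
\bigg|\int\psi\,\dd\rho_{\alpha T}-\frac{\alpha_*}\alpha\int\psi\,\dd\rho_{\alpha_*T}\bigg|
\le\frac{\alpha'-\alpha_*}\alpha+\frac1{\alpha T}\int_{\alpha'T}^T|\psi(X_t)|\,\dd t .
\]
Under $\PP_x(\,\cdot\mid L_{\alpha'T}\ge\beta T)$, the density of $X_{\alpha'T+t}$ is at most $(2\pi t)^{-1/2}$, so the last integral has mean $O(\sqrt T)$. By Lemma \ref{after}, the last term tends to $0$ in $\PP^T$-probability. Letting $\alpha'\downarrow\alpha_*$ completes the proof. \qed

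\end{document}
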